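\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}
\newcommand{\Prov}{\mathrm{Prov}}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Simpler Near-Resolution of the Tradeoff Conjecture\\ in Distributed Proof Labeling Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-hop proof labeling scheme ($t$-PLS) certifies a property of a network by node labels, which every node checks up to distance $t$. Its cost is the length of the longest label. Filtser and Fischer recently proved the \emph{Tradeoff Conjecture} up to a logarithmic factor: every $1$-PLS of cost $p$ yields an $O(t\log n)$-PLS of cost $O(\lceil p/t\rceil)$. Their proof combines a randomized ball carving, a reduction of its randomness, and a separate scheme that distributes the random seed.

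We give a short deterministic proof of this theorem, with cost $\lceil p/t\rceil+1$. It rests on one observation. If each ball is grown through the remaining nodes, starting at the smallest remaining identifier, then the whole carving can be recovered locally from the set of boundary nodes. One bit per node therefore describes it.
\end{abstract}

\section{Introduction}

Proof labeling schemes, due to Korman, Kutten, and Peleg \cite{KKP10}, let a network check a global property $P$ by local tests. A prover writes a label on every node, and every node inspects its labeled neighborhood. There should be a labeling accepted by all nodes exactly when $P$ holds. In a $t$-PLS, introduced by Ostrovsky, Perry, and Rosenbaum \cite{OPR17}, the inspected neighborhood has radius $t$.

How much shorter can the labels become as the radius grows? Feuilloley, Fraigniaud, Hirvonen, Paz, and Perry \cite{FFHPP21} obtained a saving linear in $t$ on trees, cycles, and grids, and asked if this is always possible.

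\begin{conjecture}[The Tradeoff Conjecture \cite{FFHPP21}]
A predicate that has a $1$-PLS of cost $p$ has, for every $t\ge1$, a $t$-PLS of cost $O(\lceil p/t\rceil)$.
\end{conjecture}

Fischer, Oshman, and Shamir \cite{FOS21} proved weaker tradeoffs for graphs with small separators or an excluded minor. Filtser and Fischer \cite[Theorem~1.2]{FF26} then handled all graphs, achieving cost $O(\lceil p/t\rceil)$ at radius $O(t\log n)$. To our knowledge, theirs is the only earlier proof of this result. We prove it again, from scratch and with an explicit cost.

\begin{theorem}\label{thm:main}
Let $P$ be a predicate on any configuration family, and suppose that $P$ has a $1$-PLS of cost $p=p(n)$. Then for every $t=t(n)\ge1$, it has an $O(t\log n)$-PLS of cost at most $\lceil p/t\rceil+1$.
\end{theorem}

The paper \cite{FF26} also contains a tradeoff for minor-free graphs and a lower bound, which we do not revisit.

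\paragraph*{Additional related works:}
Growing a ball until it stops expanding is a classical technique \cite{Awe85,LS93}. Emek, Gil, and Kutten \cite{EGK22} apply it to proof labeling schemes with a local prover, at an additive cost of $O(\log n)$ bits. Balliu et al.\ \cite{BBK24} store boundary solutions inside clusters, and so solve locally checkable problems with one bit of advice on bounded-degree graphs of subexponential growth. Bousquet et al.\ \cite{BFVZ26} replace explicit pointers by a smallest-identifier rule in order to certify parity. See \cite{F21} for a survey of local certification.

\subsection{Technical Overview}

\paragraph*{Tradeoff from a decomposition:}
We keep the strategy of \cite{FFHPP21,FOS21,FF26}. The prover picks a set $X$ that separates the graph into clusters of small diameter. It supplies the original labels only for $X$, spreading each of them over many nodes, and the verifier finds labels for the clusters by exhaustive search. From \cite{FF26} we also take two refinements: the separation is two layers thick, and a cluster pays only for its boundary with the nodes that remain when it is carved.

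\paragraph*{The difficulty, describing the decomposition:}
Ball carving easily gives such a set $X$. However, the verifier must also learn where the label of each $x\in X$ is stored, and only $O(1)$ extra bits per node are available to say so. As noted in \cite{FF26}, naming the clusters takes $O(\log n)$ bits, while carving in order of identifiers and recording the radii takes $O(\log t+\log\log n)$ bits. To reach a constant, Filtser and Fischer draw the radii at random and show that all nodes get clustered with high probability. They shorten the random string by Newman's argument, and distribute it by an auxiliary PLS built on a second decomposition.

\paragraph*{Solution, the set $X$ is its own description:}
We grow each cluster by steps of length at most two between remaining nodes, and put its outer boundary in $X$. The clusters are then the connected components of $G^2-X$, so no radius has to be recorded. We start each cluster at the smallest remaining identifier. Sorting the clusters by their smallest identifiers then recovers the order in which they were carved. Finally, each $x\in X$ was removed by the earliest cluster within distance two of it, and that cluster stores its label. Thus the verifier only needs one bit per node, indicating membership in $X$. The random radii, the randomness reduction, and the auxiliary PLS all become unnecessary.

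\section{Preliminaries}

\paragraph*{Graph notation:}
The graph $G=(V,E)$ has $n\ge 2$ nodes with distinct identifiers, and we compare nodes by their identifiers. We write $B_r(v)=\{u:\dist_G(u,v)\le r\}$ and $B_r(S)=\bigcup_{v\in S}B_r(v)$. The \emph{weak diameter} of $S\subseteq V$ is the largest distance in $G$ between two nodes of $S$, and $G[S]$ is the subgraph induced by $S$. The graph $G^2$ joins two distinct nodes if their distance in $G$ is at most two. We write $G^2-X$ for the subgraph of $G^2$ induced by $V\setminus X$; an edge of this subgraph may come from a path whose middle node is in $X$. Logarithms are in base two.

\paragraph*{Proof Labeling Schemes:}
We use the model of \cite{FF26}. A \emph{configuration} $(G,I)$ is a graph with an input $I(v)$ at each node, and $P$ is a predicate on a family of configurations. A \emph{labeling} gives each node a binary string, possibly empty. An $r$-PLS for $P$ consists of a prover $\Prov$, which chooses a labeling for each configuration satisfying $P$, and a verifier $\Ver$. At a node $v$, the verifier accepts or rejects as a function of $n$ and of $G[B_r(v)]$ with its identifiers, inputs, and labels. We require:
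\begin{itemize}
\item \emph{Completeness:} every node accepts the labeling chosen by $\Prov$.
\item \emph{Soundness:} if a configuration of the family has a labeling that every node accepts, then it satisfies $P$.
\end{itemize}
The \emph{cost} is the length of the longest label that $\Prov$ uses on $n$-node configurations.

\section{Ball Carving Described by One Bit}

The following definition reads clusters and storage locations off an arbitrary set $X$. We then show that a good set $X$ exists, and that the definition can be evaluated locally.

\begin{definition}[Clusters, owners, and helpers]\label{def:main}
Fix an integer $t\ge1$ and a set $X\subseteq V$.
\begin{itemize}
\item The \emph{clusters} are the connected components of $G^2-X$, ordered by their smallest nodes.
\item The \emph{owner} of $x\in X$ is the first cluster that meets $B_2(x)$, if there is one.
\item If $x$ is the $a$-th smallest node owned by $C$, its \emph{helpers} are the nodes of $C$ whose ranks in $C$ lie in $\{(a-1)t+1,\dots,at\}$. A node with no owner has no helpers.
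\end{itemize}
\end{definition}

Distinct nodes of $X$ have disjoint sets of helpers. If $C$ owns at most $|C|/t$ nodes, then each of them has exactly $t$ helpers.

\begin{lemma}[Existence]\label{lem:exist}
For every $G$ and every integer $t\ge1$, there is a set $X\subseteq V$ such that every cluster has weak diameter at most $4t\log n$, and every $x\in X$ has exactly $t$ helpers.
\end{lemma}

\begin{proof}
Start with $L_1=V$. As long as $L_i\neq\emptyset$, let $v_i$ be the smallest node of $L_i$, and grow the nested sets
\[
A_0=\{v_i\},\qquad A_{j+1}=L_i\cap B_2(A_j).
\]
Take the least $j$ with $|A_{j+1}|\le(1+1/t)|A_j|$, which exists as $V$ is finite, and put
\[
C_i=A_j,\qquad X_i=A_{j+1}\setminus A_j,\qquad L_{i+1}=L_i\setminus A_{j+1}=L_i\setminus B_2(C_i).
\]
Then $|X_i|\le|C_i|/t$. By the minimality of $j$ we have $n\ge|A_j|\ge(1+1/t)^j\ge2^{j/t}$, so $j\le t\log n$. Since $C_i\subseteq B_{2j}(v_i)$, its weak diameter is at most $4t\log n$.

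When the process ends, every node lies in exactly one of the sets $C_i,X_i$. Let $X=\bigcup_iX_i$. It remains to check that Definition~\ref{def:main} recovers the process.
\begin{itemize}
\item \emph{The clusters are the sets $C_i$.} Each $C_i$ is connected in $G^2$ by construction. All later sets $C_{i'}$ lie in $L_{i+1}$, which avoids $B_2(C_i)$, so no edge of $G^2$ joins them to $C_i$.
\item \emph{Their order is $C_1,C_2,\dots$.} The node $v_i\in C_i$ is the smallest node of $L_i$, and $L_i$ contains $C_i$ and all later clusters.
\item \emph{The owner of $x\in X_i$ is $C_i$.} We have $x\in B_2(C_i)$. For $h<i$ we have $x\in L_i\subseteq L_{h+1}$, and hence $x\notin B_2(C_h)$.
\end{itemize}
So $C_i$ owns precisely the nodes of $X_i$. As $|X_i|\le|C_i|/t$, each of them has $t$ helpers.
\end{proof}

For an induced subgraph $H$ of $G$, clusters, owners, and helpers \emph{in $H$} are obtained by applying Definition~\ref{def:main} to $H$ and $X\cap V(H)$. The notation $B_r$ still refers to $G$.

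\begin{lemma}[Locality]\label{lem:local}
Let $X\subseteq V$, let $D\ge0$ be an integer, and let $H$ be an induced subgraph of $G$ containing $B_{2D+8}(v)$.
\begin{enumerate}
\item[(a)] If $v\notin X$, then the cluster of $v$ in $H$ lies in $B_D(v)$ if and only if its cluster in $G$ does.
\item[(b)] If $v\in X$ and all clusters in $G$ have weak diameter at most $D$, then $v$ has the same helpers in $H$ as in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cluster in $H$ is a subset of the cluster in $G$. If the latter leaves $B_D(v)$, follow a path of $G^2-X$ from $v$ to its first node outside $B_D(v)$. Its nodes, and the middle nodes of its steps, lie in $B_{D+2}(v)$. So the cluster in $H$ leaves $B_D(v)$ too.

(b) A cluster of $G$ that meets $B_{D+6}(v)$ lies in $B_{2D+6}(v)$. Thus $H$ contains every node within distance two of it, and it is also a cluster in $H$. Consequently, every node of $X\cap B_{D+4}(v)$ has the same owner in both graphs, or has none in both. If $v$ has no owner, we are done. Otherwise its owner $C$ lies in $B_{D+2}(v)$, so in either graph $C$ owns only nodes of $B_{D+4}(v)$. Hence $C$ owns the same nodes in both graphs, and $v$ has the same helpers.
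\end{proof}

\section{Tradeoff Theorem for General Graphs}

We now prove Theorem~\ref{thm:main}. Let $(\Prov_1,\Ver_1)$ be a $1$-PLS for $P$ of cost $p$. Rounding $t$ up, we may assume that it is an integer. Put $D=\lceil4t\log n\rceil$. We construct a scheme $(\Prov_t,\Ver_t)$ of radius $3D+10=O(t\log n)$.

\paragraph*{Description of $\Prov_t$:}
Let $\ell$ be the labeling chosen by $\Prov_1$, and take $X$ from Lemma~\ref{lem:exist}. For each $x\in X$, cut $\ell(x)$ into $t$ consecutive \emph{pieces} of at most $\lceil p/t\rceil$ bits each, some possibly empty. Hand these pieces to the $t$ helpers of $x$ in increasing order. No node receives two pieces, and a node that receives none takes the empty piece. The new label of $v$ is one bit, equal to $1$ exactly when $v\in X$, followed by the piece of $v$. The cost is at most $\lceil p/t\rceil+1$.

\paragraph*{Description of $\Ver_t$:}
Given an arbitrary labeling, let $X$ be the set of nodes whose label begins with $1$. The piece of a node is whatever follows the first bit of its label (an empty label has an empty piece). For $x\in X$, let $\lambda(x)$ be the concatenation of the pieces of its helpers, in increasing order. Node $v$ accepts exactly when both of the following assertions hold.
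\begin{enumerate}
\item[(1)] If $v\notin X$, then the cluster of $v$ lies in $B_D(v)$.
\item[(2)] There is a labeling $\mu_v$ of $B_{D+2}(v)$, by strings of at most $p$ bits, that agrees with $\lambda$ on $X\cap B_{D+2}(v)$ and makes $\Ver_1$ accept at every node of $B_{D+1}(v)$.
\end{enumerate}
To evaluate them, $v$ computes clusters and helpers in its view $H=G[B_{3D+10}(v)]$.

By Lemma~\ref{lem:local}(a), Assertion~(1) has the same outcome in $H$ as in $G$. So all nodes pass it if and only if all clusters in $G$ have weak diameter at most $D$. In that case, Lemma~\ref{lem:local}(b) applies to every $x\in X\cap B_{D+2}(v)$, because $H$ contains $B_{2D+8}(x)$. Node $v$ then computes the true value of $\lambda(x)$, and Assertion~(2) also has the same outcome as in $G$. Therefore all nodes accept if and only if both assertions hold in $G$ at every node, and from now on we argue in $G$.

\paragraph*{Completeness:}
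Consider the labeling of $\Prov_t$. Assertion~(1) holds by Lemma~\ref{lem:exist}. Since $\lambda=\ell$ on $X$, the restriction of $\ell$ to $B_{D+2}(v)$ satisfies Assertion~(2).

\paragraph*{Soundness:}
Suppose that all nodes accept some labeling, and fix a labeling $\mu_v$ as in Assertion~(2) for each $v$. Choose a node $v_C$ in each cluster $C$. By Assertion~(1) we have $C\subseteq B_D(v_C)$, so we may define a labeling of $V$ by
\[
\mu(u)=\begin{cases}
\lambda(u) & \text{if } u\in X,\\
\mu_{v_C}(u) & \text{if $u$ lies in the cluster $C$.}
\end{cases}
\]
Consider any node $u$. If $B_1(u)\subseteq X$, then $\mu$ agrees with $\mu_u$ on $B_1(u)$. Otherwise, the nodes of $B_1(u)\setminus X$ are pairwise within distance two, so they lie in a single cluster $C$. Then $u\in B_{D+1}(v_C)$, and $\mu$ agrees with $\mu_{v_C}$ on $B_1(u)$. In both cases, Assertion~(2) shows that $\Ver_1$ accepts $\mu$ at $u$. By the soundness of the $1$-PLS, the configuration satisfies $P$. This proves Theorem~\ref{thm:main}. \qed

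\paragraph*{Discussion on the assumptions:}
The proof in \cite{FF26} assumes a connected graph and identifiers of $O(\log n)$ bits. Neither assumption is used above. Apart from the calls to the original scheme, identifiers are only compared with one another, and $n$ serves only to determine $t$, $p$, and $D$.

\end{document}
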